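\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\def\cN{{\mathcal N}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}

\begin{document}

\title{On a series involving the largest prime factor of $2^n-1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Write $P(k)$ for the greatest prime dividing $k$. Ford, Luca and
Shparlinski showed that
$$
\sum_{n\ge 2}\frac{(\log n)^{\alpha}}{P(2^n-1)}<\infty
$$
when $\alpha<1/2$. We give a short self-contained proof, valid for
every real $\alpha$, which rests on the pigeonhole principle and a
Wronskian. It simplifies a recent argument of M.~Jaswal.
\end{abstract}

\section{Main Result}

For an integer $k\ge 2$, we write $P(k)$ for the greatest prime
dividing $k$. Lower bounds for $P(2^n-1)$ have a long history
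(see~\cite{Jas,MP,MS,S1,S2}). In 2007, K.~Ford, F.~Luca and
I.~E.~Shparlinski~\cite{FLS} measured the growth of this quantity by
means of the series
$$
\sigma_\alpha=\sum_{n\ge 2}\frac{(\log n)^\alpha}{P(2^n-1)},
$$
and proved that it converges for $\alpha<1/2$. (We leave out the
term $n=1$, for which $2^n-1$ has no prime factor.) The restriction
on $\alpha$ is removed by later work of C.~L.~Stewart~\cite{S2}, and
again by that of M.~Jaswal~\cite{Jas}. Thus the following statement
is known, and our purpose is to give it a simpler proof.

\begin{thm}
\label{thm:main}
For every real $\alpha$, and in particular for $\alpha<1/2$, we have
$\sigma_\alpha<\infty$.
\end{thm}

The proof quotes no result from the literature. It uses no linear
forms in logarithms, sieves, interpolation determinants, cyclotomic
polynomials or estimates for the distribution of primes.

Section~\ref{sec:notation} fixes the notation.
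Section~\ref{sec:motiv} reviews the earlier proofs and says what we
borrow from them. We prove three lemmas in Section~\ref{sec:tools}
and deduce Theorem~\ref{thm:main} in Section~\ref{sec:proof}.

\section{Notation}
\label{sec:notation}

Throughout, $p$ is an odd prime, $v_p(m)$ is the exponent of $p$ in
$m$, and $t_p$ is the multiplicative order of $2$ modulo $p$. Thus
$p\mid 2^n-1$ exactly when $t_p\mid n$. We put
$$
h_p=v_p(2^{p-1}-1)\qquad\text{and}\qquad
W(x)=\sum_{p\le x}h_p\log p.
$$
The constants implied by $O$, $\ll$ and $\gg$ may depend on $\alpha$
and are otherwise absolute.

\section{Motivation}
\label{sec:motiv}

The proof in~\cite{FLS} combines a criterion of Stewart~\cite{S1},
which comes from Baker's theory, with Brun's sieve, an estimate for
smooth numbers and a theorem of Saias on integers with dense
divisors. Since then, two results have appeared, each of which
implies Theorem~\ref{thm:main}:

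\begin{description}
\item[A.] (Stewart~\cite{S2}) For all large $n$,
$$
P(2^n-1)>n\exp\left(\frac{\log n}{104\log\log n}\right).
$$

\item[B.] (Jaswal~\cite[Corollary~1.3]{Jas}) For every $c<1/2$,
$$
\sum_{n\ge 2}\frac{n^c}{P(2^n-1)}<\infty.
$$
\end{description}

Both start from the fact that if $P(2^n-1)$ is small, then some of
the exponents $h_p$ must be large (see also~\cite{MS}). For {\bf A},
each $h_p$ is bounded by means of Yu's deep estimate for $p$-adic
linear forms in logarithms~\cite{Yu}.

The proof of {\bf B}, which is the closest to ours, bounds $h_p$ on
average and gives $W(x)\ll x^{3/2}$. For each threshold $S$, Jaswal
forms a rectangular interpolation matrix and determines its rank. By
row operations and the Cauchy--Binet formula, he shows that all its
maximal minors are highly divisible by the primes of a dyadic
interval with $h_p\ge S$. He then bounds a nonzero minor, integrates
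over the thresholds, and returns to $P(2^n-1)$ through the
factorization and size of cyclotomic values and a lower bound for
Euler's function.

We owe to~\cite{Jas} the central idea: expand $F(X,2^k)$ in the
variable $X$ alone, and compare the points $(k-1,2^k)$ and
$(k+p-1,2^{k+p-1})$, whose coordinates agree modulo $p$ and modulo
$p^{h_p}$, respectively. Jaswal in turn credits Matsusaka and
Bachmann with the principle of letting all the primes of a range act
on one integer.

We shorten the argument in three ways. First, our integer is a
single Taylor coefficient of a polynomial found by the pigeonhole
principle, and its divisibility is read off from one congruence. A
Wronskian provides a nonzero coefficient, as in the classical work of
Thue~\cite{Thue}, Siegel~\cite{Sie} and Dyson~\cite{Dy}. Second, this
integer is divisible by the whole of $p^{h_p}$ for every prime of the
interval, so no thresholds occur. Third, a double count takes the
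place of the theory of cyclotomic values. We lose a factor $\log x$
in the bound for $W(x)$, which does no harm.

\section{Main Tools}
\label{sec:tools}

The first two lemmas are classical, and we include their proofs.

\begin{lem}
\label{lem:lift}
For every $p$ and every $n\ge 1$,
$$
v_p(2^{t_p}-1)=h_p\qquad\text{and}\qquad v_p(2^n-1)\le h_p+v_p(n).
$$
\end{lem}

\begin{proof}
Let $a>1$ and $a\equiv 1\pmod p$. By the binomial theorem,
$(a^m-1)/(a-1)$ is congruent to $m$ modulo $p$, and to $p$ modulo
$p^2$ if $m=p$. Hence $v_p(a^m-1)=v_p(a-1)+v_p(m)$ for all $m\ge 1$.
The first claim is the case $a=2^{t_p}$, $m=(p-1)/t_p$. The second
follows from the case $a=2^{p-1}$, $m=n$, since $2^n-1$ divides
$a^n-1$.
\end{proof}

\begin{lem}
\label{lem:wronski}
Let $V\subset\Q[X]$ be a nonzero vector space of dimension at most
$d$, whose elements have degree less than $K$. Let $a_1,\ldots,a_r$
be distinct integers, and suppose that for each $j$ some nonzero
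$f_j\in V$ is divisible by $(X-a_j)^{m_j}$. Then
$$
\sum_{j=1}^r(m_j-d)\le dK.
$$
\end{lem}

\begin{proof}
Choose a basis $g_1,\ldots,g_e$ of $V$ made of monic polynomials of
distinct degrees, and let $R=\det(g_l^{(i-1)})_{1\le i,l\le e}$ be its
Wronskian. Replacing each $g_l$ by its leading term, we see that the
leading coefficient of $R$ is the Vandermonde determinant of these
degrees. So $R\ne 0$, and clearly $\deg R\le dK$.

A change of basis multiplies $R$ by a nonzero constant. In a basis
containing $f_j$, a whole column vanishes at $a_j$ to order at least
$m_j-d$, and therefore so does $R$. Counting the zeros of $R$ gives
the result.
\end{proof}

The inequality $p^{h_p}<2^p$ gives $W(x)\ll x^2$. The heart of the
proof is to lower this exponent.

\begin{lem}
\label{lem:W}
For $x\ge 3$, we have $W(x)\ll x^{3/2}\log x$.
\end{lem}

\begin{proof}
Let $N$ be a large integer, and put $d=\lceil\sqrt N\,\rceil$ and
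$A=N^{8dN}$. We show that
\begin{equation}
\label{eq:dyadic}
\prod_{N<p\le 2N}p^{h_p}<A^8.
\end{equation}
The lemma follows on taking logarithms and letting $N$ run over the
powers of $2$ below $x$.

\medskip
\noindent{\it The polynomial.}
Consider the polynomials $F\in\Z[X,Y]$ with $\deg_XF<7dN$ and
$\deg_YF<d$. They have $7d^2N\ge 7N^2$ coefficients. If these are
less than $A^7$ in absolute value, then for all integers
$0\le a,k\le 3N$, every coefficient $c$ of $F(X+a,2^k)$ satisfies
\begin{equation}
\label{eq:size}
|c|<A^7\sum_{0\le i<7dN}(3N+1)^i\sum_{0\le j<d}8^{Nj}
\le A^7(3N+1)^{7dN}8^{dN}\le A^8.
\end{equation}

At least $A^{49N^2}$ of the polynomials have all their coefficients
in $[0,A^7)$. For each of them, list the coefficients of
$1,X,\ldots,X^{3N-1}$ in $F(X+k,2^k)$ for $N<k\le 3N$. The list
consists of $6N^2$ integers in $[0,A^8)$, so there are at most
$A^{48N^2}$ lists. Hence two polynomials have the same list, and from
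now on $F$ denotes their difference. Then $F\ne 0$, the
bound~\eqref{eq:size} holds, and
\begin{equation}
\label{eq:zeros}
(X-k)^{3N}\mid F(X,2^k)\qquad\text{for } N<k\le 3N.
\end{equation}

\medskip
\noindent{\it A nonzero coefficient.}
Suppose that we also had
\begin{equation}
\label{eq:more}
(X-k+1)^{2N}\mid F(X,2^k)\qquad\text{for } 1\le k\le N.
\end{equation}
Regard $F$ as a nonzero polynomial in $Y$ of degree less than $d$.
All the $F(X,2^k)$ lie in the space spanned by its $d$ coefficients,
and fewer than $d$ of them are zero. Apply Lemma~\ref{lem:wronski} to
the nonzero ones, at the point $k-1$ if $1\le k\le N$ and at the
point $k$ if $N<k\le 3N$. These points are distinct, so
$$
(N-d)(2N-d)+(2N-d)(3N-d)\le 7d^2N.
$$
This is false for large $N$, because the left side is asymptotic to
$8N^2$ and the right side to $7N^2$. Thus~\eqref{eq:more} fails:
there are $1\le k\le N$ and $0\le i<2N$ such that the coefficient $c$
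of $X^i$ in $F(X+k-1,2^k)$ is not zero.

\medskip
\noindent{\it Divisibility.}
Let $N<p\le 2N$. Then $N<k+p-1\le 3N$, so~\eqref{eq:zeros} gives
$$
F(X+k-1,2^{k+p-1})=(X-p)^{3N}G(X),
$$
where $G\in\Z[X]$ because $(X-p)^{3N}$ is monic. On the left, the
coefficient of $X^i$ is congruent to $c$ modulo $p^{h_p}$, since
$2^{p-1}\equiv 1\pmod{p^{h_p}}$. On the right, it is divisible by
$p^{3N-i}$, and so by $p^N$. Moreover $h_p<N$, as
$4^{h_p}<p^{h_p}<2^p\le 4^N$. Therefore $p^{h_p}\mid c$.

The integer $c$ does not depend on $p$, and $0<|c|<A^8$
by~\eqref{eq:size}. This proves~\eqref{eq:dyadic}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

For $x\ge 3$, let $\cN_x=\{n\ge 2: P(2^n-1)\le x\}$. By the second
part of Lemma~\ref{lem:lift}, every $n\in\cN_x$ satisfies
\begin{equation}
\label{eq:n}
n\ll\log\frac{2^n-1}{n}\le
\sum_{\substack{p\le x\\ t_p\mid n}}h_p\log p.
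\end{equation}
The right side is at most $W(x)$, so $n\le Cx^2$ for an absolute
constant $C$. Dividing~\eqref{eq:n} by $n$ and summing over
$n\in\cN_x$, we obtain
$$
\#\cN_x\ll\sum_{p\le x}h_p\log p
\sum_{\substack{n\le Cx^2\\ t_p\mid n}}\frac1n
\ll\log x\sum_{p\le x}\frac{h_p\log p}{t_p}.
$$

By the first part of Lemma~\ref{lem:lift}, the product of the
$p^{h_p}$ over the primes with $t_p=t$ divides $2^t-1$. So for each
$t$, these primes contribute less than $1$ to the last sum. For any
$T\ge 1$, the primes with $t_p\le T$ therefore contribute at most
$T$, while the others contribute at most $W(x)/T$. Taking $T=x^{3/4}$
and using Lemma~\ref{lem:W}, we get
\begin{equation}
\label{eq:count}
\#\cN_x\ll\left(T+\frac{W(x)}{T}\right)\log x\ll x^{3/4}(\log x)^2.
\end{equation}

It is enough to treat $\alpha\ge 0$. Each $n\ge 2$ satisfies
$2^{L-1}<P(2^n-1)\le 2^L$ for some integer $L\ge 2$. Then
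$n\in\cN_{2^L}$, so $n\le C\cdot 4^L$ and $\log n\ll L$. Hence
$$
\sigma_\alpha\ll\sum_{L\ge 2}\frac{L^\alpha\,\#\cN_{2^L}}{2^L}
\ll\sum_{L\ge 2}\frac{L^{\alpha+2}}{2^{L/4}}<\infty,
$$
and the theorem is proved. \qed

\begin{rem}
The same argument recovers Jaswal's bound
$P(2^n-1)>n^{3/2-\varepsilon}$ for almost all $n$, where
$0<\varepsilon<1/2$, though with a larger exceptional set than
in~\cite{Jas}. Let $S$ be a large integer. For $N\ge S$, repeat the
proof of Lemma~\ref{lem:W} with $d=\lceil\sqrt S\,\rceil$ and with the
multiplicities $3S$ and $2S$ in~\eqref{eq:zeros} and~\eqref{eq:more}.
The counts $6N^2$, $7N^2$, $8N^2$ become $6NS$, $7NS$, $8NS$, and
$p^{\min(h_p,S)}$ divides $c$. Using~\eqref{eq:dyadic} itself for
$N<S$, we find that the primes with $h_p\le S$ contribute
$O(xS^{1/2}\log x)$ to $W(x)$. By Lemma~\ref{lem:lift}, no other
prime divides $2^n-1$ when $n\le S$. So the proof
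of~\eqref{eq:count}, with $x=S^{3/2-\varepsilon}$ and
$T=S^{1-\varepsilon/2}$, shows that only
$O(S^{1-\varepsilon/2}(\log S)^2)$ integers $2\le n\le S$ have
$P(2^n-1)\le S^{3/2-\varepsilon}$.
\end{rem}

\end{document}
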